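\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathrm{E}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\begin{frontmatter}

\title{Relaxation times of fermionic cold atoms\\
--- Rigorous error bounds for the relaxation-time relations ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how well the relation $\tau_\pi=\eta/P$ and its analog for the heat flow are obeyed by the untruncated Boltzmann equation with s-wave scattering. Both relations strictly underestimate the relaxation time at every temperature. For the classical gas we prove that the exact times exceed them by less than $3.5\%$ and $4.9\%$, respectively, at every scattering length. At unitarity the excess lies between $1.29\%$ and $1.43\%$ for the stress tensor and between $1.54\%$ and $1.82\%$ for the heat flow. The marked contrast between the two channels reported by Kikuchi, Tsumura and Kunihiro is therefore absent in the classical unitary gas. The collision operator has no spectral gap, and the proof rests on a positivity estimate that replaces one. In the degenerate limit we obtain both errors as explicit series. They decrease monotonically from $3.6\%$ and $14.6\%$ at weak coupling to zero at unitarity.
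\end{abstract}

\end{frontmatter}

\section{Introduction}

Second-order hydrodynamics describes a fluid on time scales at which the stress tensor and the heat flow lag behind their Navier--Stokes values. Besides the shear viscosity $\eta$ and the heat conductivity $\lambda$, it needs two relaxation times, $\tau_\pi$ and $\tau_J$. For cold Fermi gases these are usually eliminated through the relation $\tau_\pi=\eta/P$, where $P$ is the pressure, and a similar relation for $\tau_J$. Both come from the relaxation-time approximation (RTA) \cite{Bruun,Chao}. Relaxation models of this kind are used to extract transport coefficients from experiments \cite{Li}, so their error is of practical interest.

Kikuchi, Tsumura and Kunihiro \cite{KTK,KTKlong} tested the two relations by solving the Boltzmann equation numerically, for classical and for Fermi statistics. They found good agreement for $\tau_\pi$ and a considerable error for $\tau_J$. Sch\"afer \cite{Schafer} and Hall and Sch\"afer \cite{Hall} instead obtained both relations for the unitary gas at high temperature. Their calculations use the leading Sonine polynomial, for which the relations are identities. Numerical or truncated solutions are also available for hard spheres \cite{CC}, for the first-order coefficients of resonant and of weakly interacting fermions \cite{Fujii,Kurkjian}, and for the second-order viscous time of the weakly interacting degenerate gas \cite{Repplinger}. To our knowledge, no upper bound on the error of either relation has been proved.

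Such a bound faces two obstacles. The relaxation times contain the inverse \emph{square} of the collision operator, so the usual variational principle does not bound them from above. Moreover, the collision frequency falls off as $1/p$ at large momentum for every scattering length, so the operator has no spectral gap \cite{Caflisch}. A small residual then does not by itself imply a small error. The explicit coercivity estimates obtained by comparison with Maxwell molecules \cite{Mouhot} control a norm weighted by the collision frequency, which is too weak for this purpose.

In this article we overcome both obstacles for the classical gas, by testing the Boltzmann equation against the oscillator number operator applied to the error. This reduces the problem to a radial Schr\"odinger inequality. It gives the bounds \eqref{main}, valid at all temperatures and scattering lengths, and the narrow enclosures \eqref{unit} at unitarity. For the Fermi gas we prove a strict lower bound at all temperatures and solve the degenerate limit for every scattering length. As in Ref.~\cite{KTK}, the model is the Boltzmann equation with the vacuum amplitude, without pairing or medium effects.

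\section{Relaxation times in second-order hydrodynamics}

We work in the local rest frame and write $A=-L$ for minus the linearized collision operator,
\begin{align}
 [A\phi]_p=\frac{1}{2\bar f_p}\int_{p_1}\int_{p_2}\int_{p_3}\mathcal W\,
 f_{p_1}\bar f_{p_2}\bar f_{p_3}\,(\phi_p+\phi_{p_1}-\phi_{p_2}-\phi_{p_3}).
 \label{A}
\end{align}
Here $\int_p=\int d^3p/(2\pi)^3$ and $f$ is the equilibrium distribution, with $\bar f=1-f$ for fermions and $\bar f=1$ for the classical gas. The rate $\mathcal W$ is the product of the energy and momentum delta functions and
\begin{align}
 |\mathcal M|^2\propto\frac{1}{a_s^{-2}+q^2},\qquad q=\tfrac12|\bs p-\bs p_1|,
\end{align}
where $0<|a_s|\le\infty$. The operator $A$ is self-adjoint and non-negative for $\langle\phi,\chi\rangle=\int_pf_p\bar f_p\phi_p\chi_p$. Its inverse is taken on the orthogonal complement of the collision invariants.

The microscopic currents are $\hat\pi^{ij}=p^{\langle i}p^{j\rangle}/m$ and $\hat J^i=(p^2/2m-5P/2n)\,p^i/m$. Angular brackets on indices denote the symmetric traceless part, and $n$ is the density. The coefficients of Ref.~\cite{KTK} are
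\begin{align}
 \eta&=\frac{\langle\hat\pi^{ij},A^{-1}\hat\pi^{ij}\rangle}{10T},&
 \tau_\pi&=\frac{\|A^{-1}\hat\pi\|^2}{10T\eta},\\
 \lambda&=\frac{\langle\hat J^{i},A^{-1}\hat J^{i}\rangle}{3T^2},&
 \tau_J&=\frac{\|A^{-1}\hat J\|^2}{3T^2\lambda}.
\end{align}
The relations to be tested replace $\tau_\pi$ and $\tau_J$ by
\begin{align}
 \tilde\tau_\pi=\frac{\eta}{P},\qquad
 \tilde\tau_J=\frac{12mT\lambda}{7Q-75P^2/n},\qquad Q=\int_p\frac{p^4}{m^2}f_p .
\end{align}
We study the ratios $R_\pi=\tau_\pi/\tilde\tau_\pi$ and $R_J=\tau_J/\tilde\tau_J$, and omit the subscript in statements that hold for both.

Integration by parts gives $\|\hat\pi\|^2=10TP$ and $\|\hat J\|^2=T(7Q-75P^2/n)/4m$. Let $e_0$ be $\hat\pi^{xy}$ or $\hat J^z$, normalized to unity. By rotational invariance, $\tilde\tau=\langle e_0,A^{-1}e_0\rangle$ in both channels (see also Ref.~\cite{KTKlong}). Thus
\begin{align}
 A^{-1}e_0=\tilde\tau\,(e_0+\delta),\qquad \delta\perp e_0,\qquad R=1+\|\delta\|^2 .
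 \label{delta}
\end{align}
The error is quadratic in the correction $\delta$, which is why it is missed at leading and at linear order in the Sonine expansion.

Equation \eqref{delta} has two consequences that hold at all temperatures and for either statistics, whenever $\tau$ is finite. The first is the strict inequality $R>1$. Indeed, $R=1$ would make $e_0$ an eigenfunction of $A$ with a positive eigenvalue. Let $d=2$ or $3$ be the degree of the polynomial $e_0$. In Eq.~\eqref{A} the bracket is bounded by a constant times $(1+p+p_1)^d$, while $\int_{p_2}\int_{p_3}\mathcal W\propto q|\mathcal M|^2=O(1/q)$. Hence $Ae_0=O(p^{d-1})$ at large $p$, and $Ae_0$ cannot be a nonzero multiple of $e_0$.

The second is that $R-1$ controls the response at all frequencies. At zero wave number, $\eta(\omega)$ and $\lambda(\omega)$ are proportional to $\chi(\omega)=\langle e_0,(A-i\omega)^{-1}e_0\rangle$, and the RTA gives $\tilde\chi=\tilde\tau/(1-i\omega\tilde\tau)$. The spectral measure of $A^{-1}$ in the state $e_0$ is a distribution of times $\theta\ge0$, with mean $\tilde\tau$ and variance $(R-1)\tilde\tau^2$. We average the identity
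\[
 \frac{\theta}{1-i\omega\theta}=\tilde\chi+\frac{\theta-\tilde\tau}{(1-i\omega\tilde\tau)^2}
 +\frac{i\omega(\theta-\tilde\tau)^2}{(1-i\omega\theta)(1-i\omega\tilde\tau)^2}
\]
over this distribution and use $|1-i\omega\theta|\ge1$. For all real $\omega$ this gives
\begin{align}
 \left|\frac{\chi(\omega)}{\tilde\chi(\omega)}-1\right|
 \le(R-1)\frac{|\omega|\tilde\tau}{\sqrt{1+\omega^2\tilde\tau^2}}\le R-1 .
 \label{drude}
\end{align}

\section{Quantum statistical effects}

We first consider the Fermi gas as $T/T_F\to0$ at fixed finite $a_s$. We take from Refs.~\cite{Brooker,Jensen} the standard leading-order form of the collision operator and the eigenfunctions that solve it. Put $\xi=(p^2/2m-\mu)/T$ and $\phi_p=\cosh(\xi/2)\Psi(\xi)Y(\hat{\bs p})$. For the stress, $Y$ has angular momentum two and $\Psi$ is even. For the heat flow, $Y$ has angular momentum one and $\Psi$ is odd. Up to a positive factor, $A$ acts on $\Psi\in L^2(\mathbb R)$ as
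\begin{align}
 (\pi^2+\xi^2)\Psi(\xi)-\frac{\alpha}{2}\int d\xi'\,
 \frac{\xi-\xi'}{\sinh[(\xi-\xi')/2]}\,\Psi(\xi').
 \label{FL}
\end{align}
For isotropic scattering the parameter $\alpha$ is
\begin{align}
 \alpha_\pi=2-3\,\overline{s^4},\qquad \alpha_J=6-8\,\overline{s^2}.
\end{align}
The bar is the average over $s=q/p_F\in[0,1]$ with weight $s|\mathcal M|^2/\sqrt{1-s^2}$. With $\varkappa=p_F|a_s|$, the integrals are
\begin{align}
 \overline{s^2}=\frac1Z-\frac1{\varkappa^2},\qquad
 \overline{s^4}=\frac{2}{3Z}-\frac{\overline{s^2}}{\varkappa^2},\qquad
 Z=\frac{\varkappa\,\mathrm{arsinh}\,\varkappa}{\sqrt{1+\varkappa^2}}.
\end{align}
Increasing $\varkappa$ multiplies the weight by a decreasing function of $s$. Hence $\alpha_\pi$ increases from $2/5$ to $2$, and $\alpha_J$ increases from $2/3$ to $6$.

A Fourier transformation turns Eq.~\eqref{FL} into a multiple of $-\partial_r^2+1-\alpha\sech^2r$. The functions $u_k=\sech r\,P_k'(\tanh r)$, $k\ge1$, with $P_k$ the Legendre polynomials, obey
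\[
 (-\partial_r^2+1)u_k=k(k+1)\sech^2r\;u_k .
\]
They are complete and orthogonal for the weight $\sech^2r$, with squared norm $2k(k+1)/(2k+1)$. The current is proportional to $u_j$, where $j=1$ for the stress and $j=2$ for the heat flow. All sums in this section run over $k=j,j+2,\dots$.

The relaxation times require the unweighted overlaps,
\begin{align}
 \int dr\,u_ku_{k'}=\int_{-1}^1dz\,P_k'(z)P_{k'}'(z)=k(k+1),\qquad k\le k'.
 \label{overlap}
\end{align}
They show that $A^{-1}u_j\propto\sum_kc_ku_k$, where
\begin{align}
 c_k=\frac{2k+1}{k(k+1)\,[k(k+1)-\alpha]} .
\end{align}
Define the tails $t_k=c_k+c_{k+2}+\cdots$. Since $k(k+1)-(k-2)(k-1)=4k-2$, Eq.~\eqref{overlap} gives
\[
 \Big\|\sum_kc_ku_k\Big\|^2=j(j+1)t_j^2+\sum_{k>j}(4k-2)t_k^2 .
\]
The overlap of the same sum with $u_j$ is $j(j+1)t_j$. Therefore
\begin{align}
 R=1+\frac{1}{j(j+1)}\sum_{k>j}(4k-2)\left(\frac{t_k}{t_j}\right)^2 .
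 \label{RFL}
\end{align}
For $k'>k$ the ratio $c_{k'}/c_k$ decreases strictly with $\alpha$, and hence so does every $t_k/t_j$ with $k>j$. Thus \emph{both errors decrease strictly with $|a_s|$}.

The largest errors occur at weak coupling. We sum the terms with $k<14$ directly and use $t_k=[1+O(k^{-2})]/[2k(k-1)]$ for the rest. For $\alpha_\pi=2/5$ this gives $t_1=1.0119$ and $\sum_{k>1}(4k-2)t_k^2=0.0736$. For $\alpha_J=2/3$ it gives $t_2=0.1958$ and $\sum_{k>2}(4k-2)t_k^2=0.0335$. Hence
\begin{align}
 R_\pi\to1.036,\qquad R_J\to1.146\qquad(\varkappa\to0).
 \label{weak}
\end{align}
The first value agrees with the ratio $(t_\eta/\tau_\eta)^2=(1.311/1.288)^2$ of the two viscous times computed in Ref.~\cite{Repplinger}.

As $\varkappa\to\infty$ we have $\alpha\to j(j+1)$, and $t_j$ is dominated by the pole of $c_j$. The other tails telescope, to $1/[2k(k-1)]$ for $j=1$ and to $1/[2(k-2)(k+1)]$ for $j=2$. The sums $\sum_{k>j}(4k-2)t_k^2$ then equal $\frac12(1-\pi^2/12)$ and $\frac16(10/9-\pi^2/12)$, so that
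\begin{align}
 R_\pi-1\sim\frac{4\,(1-\pi^2/12)}{9\ln^2\varkappa},\qquad
 R_J-1\sim\frac{64\,(10/9-\pi^2/12)}{25\ln^2\varkappa}.
\end{align}
Both relations become exact in this limit, because collisions with small $q$ dominate and the currents approach zero modes of Eq.~\eqref{FL}. Pauli blocking, invoked in Ref.~\cite{KTK} to explain an improvement of the heat relation on cooling, does not have this effect by itself. At weak coupling, Eqs.~\eqref{weak} and \eqref{main} show that degeneracy makes that relation worse.

\section{Precision test of RTA}

We now prove that the classical gas obeys, for all $T>0$ and $0<|a_s|\le\infty$,
\begin{align}
 \boxed{\;1<R_\pi<1.035,\qquad 1<R_J<1.049,\;}
 \label{main}
\end{align}
and at unitarity
\begin{align}
 \boxed{\;1.0129<R_\pi<1.0143,\qquad 1.0154<R_J<1.0182.\;}
 \label{unit}
\end{align}
The existence of $A^{-1}e_0$ in the Hilbert space is part of the proof.

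\paragraph{Two-body form of the operator}
The variables $\bs v=\bs p/\sqrt{mT}$ and $\bs v_1=\bs p_1/\sqrt{mT}$ are independent standard Gaussians, and so are $\bs G=(\bs v+\bs v_1)/\sqrt2$ and $\bs g=(\bs v-\bs v_1)/\sqrt2$. We write $\E$ for the Gaussian average and use it as the inner product. Put $x=g^2/2$ and $y=1/(mTa_s^2)$, and let $\av{\cdot}$ be the normalized average with weight $x^{5/2}e^{-x}$. The collision kernel is proportional to $q|\mathcal M|^2$. In a suitable unit of time it equals
\begin{align}
 B=\frac{1}{b_0}\frac{\sqrt x}{x+y},\qquad b_0=\av{\sqrt x/(x+y)},
\end{align}
so that $\av{B}=1$. If $\Pi$ averages over the direction of $\bs g$, then
\begin{align}
 A=V^\dagger BV,\qquad V\phi=\frac{1-\Pi}{\sqrt2}\,[\phi(\bs v)+\phi(\bs v_1)].
\end{align}
The functions $V\phi$ contain only even relative angular momenta $\ell_g\ge2$. On such functions $V^\dagger=\sqrt2\,\E[\,\cdot\,|\bs v]$. The operator $A$ is bounded because $\E[B|\bs v]$ is bounded.

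Each channel has an orthonormal Sonine basis $e_k$, $k\ge0$, consisting of positive multiples of $L_k^{(5/2)}(v^2/2)v_xv_y$ for the stress and of $L_{k+1}^{(3/2)}(v^2/2)v_z$ for the heat flow. These are eigenfunctions of the number operator $N=-\nabla_v^2+\bs v\cdot\nabla_v$, with eigenvalues $2k+2$ and $2k+3$. They also diagonalize $V^\dagger V$, the collision operator of Maxwell molecules with isotropic scattering. Its eigenvalue on $L_i^{(\ell+1/2)}(v^2/2)v^\ell Y_{\ell m}$ is $1-4\int_0^1z^{2i+\ell+1}P_\ell(z)\,dz$ for $\ell\ge1$ \cite{WCU}. Thus $V^\dagger Ve_k=\nu_ke_k$, with the positive increasing sequences $\nu_k$ of Table~\ref{tab}. In particular, $A$ is positive definite in each channel.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcc}
\hline
 & stress & heat flow\\ \hline
$\nu_k$ & $1-\frac{2k+3}{(k+2)(k+3)}$ & $\frac{k+1}{k+3}$\\
$d_k$ & $1$ & $\sqrt{k+1}$\\
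$\nu_0,\ \nu_1,\ w_1$ & $\frac12,\ \frac7{12},\ \frac18$ & $\frac13,\ \frac12,\ \frac16$\\
$\mu_*$ & $2.283$ & $1.886$\\
$U_1,\ U_2$ & $0.160715,\ 0.017858$ & $0.142858,\ 0.023810$\\
$U_3,\ U_4$ & $0.002643,\ 0.000449$ & $0.004698,\ 0.000996$\\
$h_k$ & $\frac{11k}{6}+\frac{29}{4}+\frac{7}{2k-1}$ & $2k+\frac{19}{2}+\frac{9}{2k-1}$\\
$\rho_2,\ \rho_3$ & $\frac{34}{193},\ \frac{116}{965}$ & $\frac{8}{41},\ \frac{32}{205}$\\
$c$ & $\frac{6\sqrt{14}}{193}=0.11632\ldots$ & $\frac{2\sqrt7}{41}=0.12906\ldots$\\
\hline
\end{tabular}
\caption{Constants used in the proof. The $U_k$ are rounded up.}
\label{tab}
\end{table}

\paragraph{Matrix elements}
Let $s_k^2=k!\,(7/2)_k$, where $(z)_k$ is the rising factorial. The polynomials $l_k=k!\,L_k^{(5/2)}(x)/s_k$ are orthonormal for $\av{\cdot}$, and we put $\beta_k=\av{l_kB}$. We use the Bargmann symbol $\hat F(\bs z)=\E F(\bs v+\bs z)$; see Ref.~\cite{Karlin} for a systematic treatment of hard spheres in this representation. For a harmonic polynomial $Y$ of degree $\ell$, the function $L_k^{(\ell+1/2)}(v^2/2)Y$ has symbol $(-z^2/2)^kY(\bs z)/k!$ and squared norm $\|Y\|^2(\ell+3/2)_k/k!$. Hence $\hat e_k=(-z^2/2)^k\hat e_0/(d_ks_k)$, with $d_k$ as in Table~\ref{tab}.

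Consider a function of the form $F=\Phi_{ij}(\bs G)g^{\langle i}g^{j\rangle}$. Multiplication by $l_k$ multiplies its symbol by $(-z_g^2/2)^k/s_k$, and the conditional average $\E[\,\cdot\,|\bs v]$ sets $\bs z_G=\bs z_g=\bs z/\sqrt2$. Consequently
\begin{align}
 V^\dagger F=e_i\quad\Longrightarrow\quad
 V^\dagger(l_kF)=2^{-k}\,\frac{d_{i+k}s_{i+k}}{d_is_is_k}\,e_{i+k}.
 \label{rule}
\end{align}
The function $Ve_0$ has this form. It is proportional to $g_xg_y$ for the stress and to $G_jg^{\langle j}g^{z\rangle}$ for the heat flow. Expanding $B=\sum_k\beta_kl_k$, we find
\begin{align}
 A_{k0}\equiv\langle e_k,Ae_0\rangle=\nu_0\,2^{-k}d_k\beta_k .
 \label{Ak0}
\end{align}

Let $N_G$ and $N_g$ be the number operators of $\bs G$ and $\bs g$. Then $VN=(N_G+N_g)V$. On $Ve_k$, the values of $N_G$ are $0,2,\dots$ for the stress and $1,3,\dots$ for the heat flow. At the lowest value, angular momentum addition forces $\ell_g=2$ and leaves only the unit vector $F_k=l_kVe_0/\sqrt{\nu_0}$. By Eq.~\eqref{rule}, this component of $Ve_k$ is
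\begin{align}
 \sqrt{w_k}\,F_k,\qquad w_k=\nu_0\,4^{-k}d_k^2 .
 \label{wk}
\end{align}

\paragraph{Unitarity maximizes every $|\beta_k|$}
We claim that
\begin{align}
 |\beta_k|\le(1/2)_k/s_k\quad\text{for all }y\ge0,
 \label{beta}
\end{align}
and that $\beta_k=(1/2)_k/s_k$ at $y=0$. Rodrigues' formula gives $\beta_k=\av{(-x)^kB^{(k)}}/s_k$. Put $t=x/(x+y)\in(0,1]$ and $a_k=(1/2)_k/k!$. Expanding $B(x-xz)/B(x)=\sqrt{1-z}/(1-tz)$ in powers of $z$ yields
\[
 \frac{(-x)^kB^{(k)}}{k!\,B}=a_k-(1-t)\sum_{i=0}^{k-1}a_i\,t^{k-1-i}.
\]
The $a_i$ decrease with $i$, the factors $t^{k-1-i}$ do not, and $\sum_{i<k}a_i=2ka_k$. By Chebyshev's sum inequality, the subtracted term lies between $0$ and $2a_k(1-t^k)$. Thus $|x^kB^{(k)}|\le(1/2)_kB$ pointwise, and the claim follows from $\av{B}=1$.

\paragraph{A substitute for the spectral gap}
Define $Ke_k=(2k+4)e_k$, so that $K=N+2$ for the stress and $K=N+1$ for the heat flow. The central estimate is that every finite combination $\epsilon=\sum_{k\ge1}\epsilon_ke_k$ satisfies
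\begin{align}
 \langle K\epsilon,A\epsilon\rangle\ge\mu_*\|\epsilon\|^2 ,
 \label{key}
\end{align}
with the constant $\mu_*$ of Table~\ref{tab}, which does not depend on $y$.

To prove it, we decompose $V\epsilon$ into eigenfunctions $F$ of $N_G$. They do not mix, since $B$ depends only on $g$. Each contributes $\E[BF(N_g+C)F]$ to the left side, where $C=2$ for the lowest value of $N_G$ and $C\ge4$ otherwise. Set $H=\sqrt B\,F$ and $\gamma=d\ln B/d\ln g=1-2t$. The identity $\nabla F\cdot\nabla(BF)=|\nabla H|^2-F^2|\nabla\sqrt B|^2$, familiar from the IMS localization formula \cite{CFKS}, and $|\gamma|\le1$ give
\begin{align}
 \E[BF(N_g+C)F]=\E\Big[H\Big(N_g+C-\frac{\gamma^2}{4g^2}\Big)H\Big]\ge\E[HS_CH],
 \label{IMS}
\end{align}
where $S_C=N_g+C-1/(4g^2)$. No boundary terms arise, because $F$ is a polynomial that is $O(g^2)$ at $\bs g=0$.

The function $H$ also contains only $\ell_g\ge2$. Write its partial waves as $e^{g^2/4}u(g)/g$. As a quadratic form in $u$,
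\[
 S_C\ge-\frac{d^2}{dg^2}+\frac{b(b-1)}{g^2}+\frac{g^2}{4}+C-\frac32,\qquad b=\sqrt6+\frac12,
\]
since $b(b-1)=6-1/4$. The inequality $\int(u'-\varphi u)^2dg\ge0$ implies $-d^2/dg^2\ge-\varphi'-\varphi^2$. We choose $\varphi=b/g-\Omega g/2-\Lambda$ with $0<\Omega<1$, and obtain
\[
 S_C\ge\frac{1-\Omega^2}{4}g^2-\Omega\Lambda g+\frac{\sigma^2}{1-\Omega^2}-\Lambda^2+\frac{2b\Lambda}{g},
\]
where
\[
 \sigma^2=(1-\Omega^2)\big[\Omega(\sqrt6+1)+C-\tfrac32\big].
\]
For $\Lambda=0$, the inequality of arithmetic and geometric means gives $S_C\ge\sigma g$. For $\Lambda=\sigma$, the first four terms form a perfect square, so $S_C\ge2b\sigma/g$.

These two bounds cover all scattering lengths, because $1/B$ is a positive combination of $g$ and $1/g$:
\[
 \frac1B=b_0\Big(\sqrt x+\frac{y}{\sqrt x}\Big)\le\frac{b_0(1+y/b)}{\sqrt2\,\sigma}\,S_C .
\]
With $\vartheta=(1+y/b)^{-1}$, convexity of the reciprocal yields
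\[
 b_0(1+y/b)=\av{[\vartheta\sqrt x+(1-\vartheta)b/\sqrt x\,]^{-1}}
 \le\max\Big\{\av{x^{-1/2}},\frac{\av{x^{1/2}}}{b}\Big\}.
\]
Here $\av{x^{1/2}}=3\av{x^{-1/2}}=16/(5\sqrt\pi)$, so the maximum is below $0.6122$. For $C=2$ we take $\Omega=1/2$, which gives $\sigma>1.2917$. For $C\ge4$ we take $\Omega=2/5$, which gives $\sigma>1.8052$. Since $\E[H^2/B]=\|F\|^2$, the quantity in Eq.~\eqref{IMS} is at least $2.98\|F\|^2$ for $C=2$ and at least $4.17\|F\|^2$ for $C\ge4$.

Finally, $\|V\epsilon\|^2=\sum_k\nu_k\epsilon_k^2$. By Eq.~\eqref{wk}, the component with $C=2$ has squared norm $\sum_kw_k\epsilon_k^2$. Hence
\[
 \langle K\epsilon,A\epsilon\rangle\ge\sum_{k\ge1}(4.17\,\nu_k-1.19\,w_k)\,\epsilon_k^2 .
\]
The coefficient increases with $k$ and exceeds $\mu_*$ at $k=1$. This proves Eq.~\eqref{key}.

\paragraph{Bounds for all scattering lengths}
Let $\delta_M\in\mathrm{span}(e_1,\dots,e_M)$ be the Sonine approximation, defined by $\langle e_k,A(e_0+\delta_M)\rangle=0$ for $1\le k\le M$. Take any trial function $\delta_*$ in this span, and let $r$ be the part of $A(e_0+\delta_*)$ orthogonal to $e_0$. Since $K$ preserves the span, $\epsilon=\delta_M-\delta_*$ satisfies $\langle K\epsilon,A\epsilon\rangle=-\langle\epsilon,Kr\rangle$. Equation~\eqref{key} then gives $\|\delta_M-\delta_*\|\le\|Kr\|/\mu_*$ for every $M$.

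For $\delta_*=0$ the right side is finite, as computed below. A subsequence of $\delta_M$ therefore converges weakly to some $\delta\perp e_0$, and $A(e_0+\delta)$ is a multiple of $e_0$. Positive definiteness makes this multiple nonzero and $\delta$ unique. Thus $\delta$ is the exact correction in Eq.~\eqref{delta}, and
\begin{align}
 \|\delta-\delta_*\|\le\|Kr\|/\mu_* .
 \label{error}
\end{align}

For $\delta_*=0$, Eqs.~\eqref{Ak0} and \eqref{beta} give
\begin{align}
 \|Kr\|^2\le\sum_{k\ge1}U_k,\qquad
 U_k=4\nu_0^2\,(k+2)^2\,4^{-k}d_k^2\,\frac{[(1/2)_k]^2}{k!\,(7/2)_k}.
\end{align}
In both channels
\begin{align}
 \frac{U_{k+1}}{U_k}\le\frac{(k+3)^2(k+\frac12)^2}{4(k+1)^2(k+2)(k+\frac72)}<\frac14 .
 \label{ratio}
\end{align}
The sum is therefore at most $U_1+U_2+\frac43U_3$, which is below $0.1821$ for the stress and $0.1730$ for the heat flow. Hence
\[
 R_\pi-1<\frac{0.1821}{2.283^2}<0.035,\qquad R_J-1<\frac{0.1730}{1.886^2}<0.049 .
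\]
Together with the strict lower bound of Section~2, this proves Eq.~\eqref{main}.

\paragraph{Enclosures at unitarity}
We now improve the trial function, which requires the column $A_{k1}$. Write $Ve_1=\sqrt{w_1}F_1+F'$. The remainder $F'$ has $N_g=\ell_g=2$ and $V^\dagger F'=(\nu_1-w_1)e_1$, so Eq.~\eqref{rule} applies to it. For $k\ge1$ we obtain
\begin{align}
 A_{k1}=\sqrt{w_kw_1}\,\av{l_kBl_1}
 +(\nu_1-w_1)\,2^{1-k}\frac{d_ks_k}{d_1s_1s_{k-1}}\,\beta_{k-1}.
\end{align}
At $y=0$ we have $l_1B\propto\frac72x^{-1/2}-x^{1/2}$, and Rodrigues' formula gives $\av{l_kBl_1}=\beta_k[\frac72+\frac{3}{2k-1}]/s_1$. It follows that
\begin{align}
 A_{k1}=A_{k0}\,h_k/(d_1s_1),
\end{align}
with $h_k$ as in Table~\ref{tab}. This formula also holds for $k=0$.

We choose $\delta_*=-ce_1$ with $c=A_{10}/A_{11}=d_1s_1/h_1$. The residual has components $r_k=\rho_kA_{k0}$, where $\rho_k=1-h_k/h_1$, and in particular $r_1=0$. In both channels $|\rho_4|<1/8$, and $0<h_{k+1}-h_k<h_1/8$ for $k\ge4$. Hence $|\rho_k|\le(k-3)/8$ for $k\ge4$. With Eq.~\eqref{ratio} this gives
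\[
 \|Kr\|^2\le U_2\rho_2^2+U_3\rho_3^2+\tfrac{5}{108}U_4 .
\]
From here on, paired numbers refer to the stress and the heat flow, in that order. We find $\|Kr\|<(0.0248,\,0.0327)$. By Eq.~\eqref{error}, the remainder $\epsilon=\delta+ce_1$ obeys $\|\epsilon\|<(0.011,\,0.0174)$.

The component of $\epsilon$ along $e_1$ is smaller still. Since $\langle e_1,A\epsilon\rangle=-r_1=0$, we have $|\epsilon_1|\le\zeta\|\epsilon\|$, where
\[
 \zeta^2=\sum_{k\ge2}\frac{A_{k1}^2}{A_{11}^2}
 =\sum_{k\ge2}\frac{9\,U_k\,(1-\rho_k)^2}{(k+2)^2\,U_1}.
\]
The same tail estimates bound the terms with $k\ge4$ by $0.457\,U_4/U_1$, so that $\zeta<(0.22,\,0.27)$. Inserting these numbers into
\[
 (c-\zeta\|\epsilon\|)^2\le\|\delta\|^2\le c^2+2c\zeta\|\epsilon\|+\|\epsilon\|^2
\]
gives $0.0129<R_\pi-1<0.0143$ and $0.0154<R_J-1<0.0182$, which is Eq.~\eqref{unit}.

The same estimate encloses the transport coefficients. We have $1/\tilde\tau=A_{00}(1-h_0/h_1)+\langle r,\epsilon\rangle$, and $\langle r,\epsilon\rangle=-\langle\epsilon,A\epsilon\rangle$ lies between $-\|Kr\|\|\epsilon\|/8$ and $0$. In terms of the leading Sonine values $\eta_1$ and $\lambda_1$,
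\begin{align}
 \frac{193}{190}\le\frac{\eta}{\eta_1}<1.0159,\qquad
 \frac{41}{40}\le\frac{\lambda}{\lambda_1}<1.0253 .
\end{align}
The lower bounds are the usual second Sonine approximation. The upper bounds show that all higher polynomials together add less than $0.03\%$.

\paragraph{Comparison with the numerical test}
By Eq.~\eqref{unit}, the errors of the two relations in the classical unitary gas differ by less than $0.6$ percentage points. This is incompatible with the conclusion of Refs.~\cite{KTK,KTKlong} that the first is accurate while the second has a considerable error, insofar as that conclusion concerns this gas. One possible cause is the momentum zero mode, which exists only in the heat channel. Adding a multiple of $\bs p$ to a numerical solution of $AX=\hat{\bs J}$ leaves $\lambda$ unchanged but increases $\|X\|^2$, and hence $\tau_J$. We have not examined the numerical solutions of those works and offer this only as a suggestion.

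\section{Conclusion}

We have bounded the error of the relaxation-time relations for the untruncated Boltzmann equation with s-wave scattering. Neither relation is exact at any nonzero temperature. In the classical gas, $\tau_\pi$ and $\tau_J$ exceed their RTA values by less than $3.5\%$ and $4.9\%$ at every scattering length, and both by less than $2\%$ at unitarity. By Eq.~\eqref{drude}, the same figures bound the error of the single-relaxation-time response at all frequencies. The heat relation can therefore be used in this regime with nearly the same confidence as $\tau_\pi=\eta/P$.

Quantum degeneracy does separate the two channels. At leading order in $T/T_F$ the errors are given by Eq.~\eqref{RFL} for every scattering length. They reach $3.6\%$ and $14.6\%$ at weak coupling and vanish logarithmically toward unitarity.

At intermediate degeneracy we have proved only the inequality $R>1$ and Eq.~\eqref{drude}. An explicit upper bound there would require a version of Eq.~\eqref{key} that includes the Pauli factors, and it remains open.

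\end{document}
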